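\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\rn}{{\mathbb R}^d}
\newcommand{\zn}{{\mathbb Z}^d}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ls}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\bt}{B^{s,\tau}_{p,q}}
\newcommand{\sbt}{b^{s,\tau}_{p,q}}
\newcommand{\bte}{B^{s_1,\tau_1}_{p_1,q_1}}
\newcommand{\btz}{B^{s_2,\tau_2}_{p_2,q_2}}

\begin{document}

\title{Limiting embeddings of Besov-type spaces on arbitrary open sets and mixed Hausdorff contents}
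\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the embedding $\id_\tau:\bte(\Omega)\hookrightarrow\btz(\Omega)$ in the limiting case, for an open set $\Omega\subset\rn$ which need not be bounded or regular. We find the exact condition on $q_1$ and $q_2$, closing a gap left by Gon\c{c}alves, Haroske and Skrzypczak, and we describe the influence of $\Omega$ by the growth of a mixed Hausdorff content. The resulting conditions are necessary on every open set. They are sufficient on every open set below an explicit smoothness threshold, and for every smoothness if $\Omega$ does not become thin at infinity. Above the threshold their sufficiency fails in general.
\end{abstract}

\section{Introduction}

The Besov-type spaces $\bt(\rn)$ combine the smoothness of Besov spaces with a growth condition of Morrey type, and reduce to $B^s_{p,q}(\rn)$ for $\tau=0$. Their systematic theory is due to Yuan, Sickel and Yang \cite{ysy}. Embeddings between them on $\rn$ were studied in \cite{YHSY}, after related work of Haroske and Skrzypczak on Besov-Morrey spaces \cite{hs12,hs13}.

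For bounded domains, Gon\c{c}alves, Haroske and Skrzypczak \cite{ghs21,ghs} investigated the embedding
\[
\id_\tau:\bte(\Omega)\hookrightarrow\btz(\Omega).
\]
Let $0\le\tau_i\le\frac1{p_i}$. They showed that $\id_\tau$ is compact if $s_1-s_2>d\gamma$ and does not exist if $s_1-s_2<d\gamma$, where
\[
\gamma=\max\Big\{0,\ \frac1{p_1}-\tau_1-\frac1{p_2}+\max\Big\{\tau_2,\frac{p_1}{p_2}\tau_1\Big\}\Big\}.
\]
The limiting case $s_1-s_2=d\gamma$ is the subject of \cite[Theorem~4.9]{ghs}, for bounded Lipschitz domains. Outside a region where the fine indices play no role, that theorem says that
\begin{equation}\label{Q}
q_1\le\min\Big\{1,\frac{p_1}{p_2}\Big\}q_2
\end{equation}
is sufficient and that $q_1\le q_2$ is necessary. This leaves a gap for $p_1<p_2$. Haroske, Moura and Skrzypczak \cite{HMS} recently treated generalised Morrey smoothness spaces on bounded smooth domains; their characterisation of continuity in the Besov-type scale concerns $p_1\ge p_2$. For $\tau_1=\tau_2=0$, compact and nuclear embeddings on quasi-bounded domains have been described by box packing numbers, cf.\ \cite{LS,HLS}.

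Our main result, Theorem~\ref{main}, closes the gap and removes both the boundedness and the regularity of $\Omega$. Condition \eqref{Q} turns out to be necessary. On an unbounded set it is joined by the condition
\begin{equation}\label{G}
\cC(\Omega\cap P)\le c\,|P|^{\tau_2\min\{p_2,q_2\}}\qquad\text{for all dyadic cubes $P$ with } |P|\ge1 .
\end{equation}
Here $\cC$ is built from Lebesgue measure and the Hausdorff contents of dimensions $dp_1\tau_1$ and $dq_1\tau_1$. For $p_1\le p_2\le q_2$ it is just the content of dimension $dp_1\tau_1$. For $q_2<p_2$ the fine indices enter the geometric condition, an effect which is visible neither on bounded domains nor on $\rn$.

The two conditions characterise the embedding on every open set if $s_2$ lies below a certain threshold. They do so for all $s_2$ if $\Omega$ satisfies a density condition at one scale, which holds for all bounded open sets, special Lipschitz domains, cylinders and $\rn$. Apart from one borderline relation between the indices, the threshold cannot be raised, see Proposition~\ref{sharp}. That proposition also settles arbitrary open sets when $s_2>d/p_2$ and $q_2\ge p_2$. The remaining cases of thin sets are not characterised here, cf.\ Remark~\ref{open}.

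Section~\ref{prelim} collects definitions and known facts. In Section~\ref{contents} we prove a vector-valued Frostman lemma for $\cC$. Section~\ref{cutoff} provides a way to cut off wavelets near a set of small content, which takes the place of an extension operator. The embeddings are treated in Section~\ref{lim}.

\section{Preliminaries}\label{prelim}

Let $\cQ_j$ be the family of dyadic cubes $Q_{j,m}=2^{-j}([0,1)^d+m)$, $m\in\zn$, and $\cQ=\bigcup_{j\in\mathbb Z}\cQ_j$. A cube $Q\in\cQ_j$ has \emph{level} $j_Q=j$ and side length $\ell(Q)=2^{-j}$. Unit cubes are the members of $\cQ_0$. We write $\|\cdot\|_r$ for the quasi-norm of $\ell_r$, and $\ls$, $\sim$ for estimates up to constants.

\subsection{Besov-type spaces on $\rn$ and on open sets}

Let $(\widehat{\varphi_j})_{j\ge0}$ be a smooth dyadic resolution of unity.

\begin{definition}
Let $s\in\mathbb R$, $\tau\ge0$ and $0<p,q\le\infty$. The space $\bt(\rn)$ consists of all $f\in\mathcal S'(\rn)$ with
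\[
\|f\mid\bt(\rn)\|=\sup_{P\in\cQ}|P|^{-\tau}\Big\|\big(2^{js}\|\varphi_j*f\mid L_p(P)\|\big)_{j\ge\max\{j_P,0\}}\Big\|_q<\infty .
\]
For a non-empty open set $\Omega$, the space $\bt(\Omega)$ consists of the restrictions of these distributions to $\Omega$ and carries the quotient quasi-norm.
\end{definition}

An embedding on $\Omega$ is thus inherited by all open subsets of $\Omega$. We shall use the Fatou property: a sequence in the unit ball of $\bt(\rn)$ is bounded in $\mathcal S'(\rn)$, so a subsequence converges there, and by Fatou's lemma the limit lies in the same ball.

\subsection{Wavelets and atoms}

The space $\sbt$ consists of all sequences $t=(t_Q)_{j_Q\ge0}$ for which
\[
\|t\mid\sbt\|=\sup_{P\in\cQ}|P|^{-\tau}\Big\|\Big(2^{j(s-\frac dp)}\big\|(t_Q)_{Q\in\cQ_j,\,Q\subset P}\big\|_p\Big)_{j\ge0}\Big\|_q
\]
is finite. Fix a large integer $M$ and a compactly supported orthonormal tensor product wavelet system of class $C^M$, with scaling function $\psi_0$ and wavelets $\psi_1,\dots,\psi_{2^d-1}$. For $Q=Q_{j,m}$, $j\ge0$, put $\psi_{i,Q}(x)=\psi_i(2^jx-m)$, where $i=0$ occurs only for $j=0$. Let $Q^*$ be the concentric dilate of $Q$ by a fixed odd factor, so large that $Q^*$ contains the supports of all $\psi_{i,Q}$.

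A \emph{$Q$-atom} is a function $u\in C^M$ supported in $3Q^*$ such that, for $|\nu|\le M$, we have $|D^\nu u|\le\ell(Q)^{-|\nu|}$ and, if $j_Q\ge1$, also $\int x^\nu u=0$.

\begin{proposition}[{\cite[Theorem~4.12]{lsuyy}, \cite[Chapter~3]{ysy}}]\label{wav}
Let $M$ be sufficiently large in terms of $d,s,\tau,p,q$.
\begin{itemize}
\item[\upshape(i)] Every $f\in\bt(\rn)$ equals $\sum_{i,Q}|Q|^{-1}\langle f,\psi_{i,Q}\rangle\psi_{i,Q}$ in $\mathcal S'(\rn)$. With $t_Q(f)=|Q|^{-1}\max_i|\langle f,\psi_{i,Q}\rangle|$ one has $\|f\mid\bt(\rn)\|\sim\|t(f)\mid\sbt\|$.
\item[\upshape(ii)] If the $u_Q$ are $Q$-atoms and $t\in\sbt$, then $\|\sum_Qt_Qu_Q\mid\bt(\rn)\|\ls\|t\mid\sbt\|$.
\end{itemize}
\end{proposition}

Translations by vectors of $\zn$ are bounded on $\sbt$. So is the map $t\mapsto t^*$, where $t^*_Q=\max\{|t_{Q'}|:Q'\in\cQ_{j_Q},\,Q'\subset Q^*\}$. Indeed, in both cases the entries in a cube $P$ come from a bounded number of dyadic cubes of the size of $P$.

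\subsection{The limiting case}

Throughout the paper we assume
\begin{equation}\label{standing}
0<p_i,q_i\le\infty,\qquad0\le\tau_i\le\frac1{p_i},\qquad\tau_1+\tau_2>0,\qquad s_1-s_2=d\gamma,
\end{equation}
with the convention $p\tau=0$ for $p=\infty$. We abbreviate the two function spaces by $B_1,B_2$ and the two sequence spaces by $b_1,b_2$. Put
\[
\alpha=dp_1\tau_1,\qquad\delta=dp_2\tau_2,\qquad\rho=\min\Big\{1,\frac{p_2}{p_1}\Big\},\qquad\delta_0=(1-\rho)d+\rho\alpha .
\]
Then $s_1-s_2=d\gamma$ reads
\begin{equation}\label{limit}
s_1-\frac{d-\alpha}{p_1}=s_2-\frac{d-\max\{\delta,\delta_0\}}{p_2}.
\end{equation}
Whenever the corresponding $p_i$ is finite, we also put
\[
r=\frac{q_1}{p_1},\qquad v=\frac{q_2}{p_2},\qquad\kappa=\min\{1,v\}.
\]
In these terms \eqref{Q} says $r\le\rho v$, and the right-hand side of \eqref{G} is $c\,\ell(P)^{\kappa\delta}$.

\section{Mixed Hausdorff contents}\label{contents}

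An \emph{elementary set} is a finite union of dyadic cubes lying in a common dyadic cube. A \emph{step function} is a finite non-negative linear combination of characteristic functions of dyadic cubes. Either is \emph{of level $N$} if it can be written with cubes from $\cQ_N$. We write $g[F]=\int_Fg$.

For $0<\sigma\le d$ and an elementary set $K$ let
\[
H^\sigma(K)=\min\Big\{\sum_i\ell(P_i)^\sigma:\ K\subset\bigcup_iP_i,\ P_i\in\cQ\Big\}.
\]
In particular $H^d(K)=|K|$. If $K$ is of level $N$, there is an optimal cover by disjoint cubes of level at most $N$, because $\sigma\le d$. An optimal cover satisfies
\begin{equation}\label{pack}
\sum_{P_i\subset P}\ell(P_i)^\sigma\le\ell(P)^\sigma,\qquad P\in\cQ .
\end{equation}
A step function $g$ is \emph{$\sigma$-Frostman} if $g[P]\le\ell(P)^\sigma$ for all $P\in\cQ$. For $g$ of level $N$ it suffices to test cubes of level at most $N$.

For monotone set functions $A,A'$ and $0<\theta<1$ put
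\[
[A,A']_\theta(K)=\inf\sum_iA(K_i)^{1-\theta}A'(K_i)^\theta ,
\]
the infimum being over all finite partitions of $K$ into elementary sets. This set function is monotone and subadditive. We also put $[A,A']_0=A$ and $[A,A']_1=A'$. For an open set $\Omega$ and $P\in\cQ$ we define
\[
A(\Omega\cap P)=\sup\{A(K):\ K\subset P\text{ elementary},\ \overline K\subset\Omega\}.
\]

\begin{definition}\label{defC}
Let $p_2<\infty$ and assume \eqref{Q}. If $\tau_1=0$, put $\cC(K)=|K|^{(1-\rho)\kappa}$. If $\tau_1>0$, put
\[
\cC=\big[\,[H^d,H^\alpha]_a,\ H^\beta\,\big]_\theta,\qquad\beta=\alpha r=dq_1\tau_1 .
\]
Here $\theta=0$ and $a=\rho$ if $v\ge1$. If $v<1$, then $\theta$ and $a$ are given by
\begin{equation}\label{theta}
v=1-\theta+\theta r,\qquad\rho v=(1-\theta)a+\theta r,
\end{equation}
with $a=1$ if $\theta=1$.
\end{definition}

Let $\tau_1>0$ and $v<1$. From $r\le\rho v$ we obtain $0<\beta<\alpha$, $0<\theta\le1$, $r\le a\le1$ and
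\begin{equation}\label{ident}
(1-\rho)v=(1-a)(1-\theta).
\end{equation}
The value $\theta=1$ occurs exactly when $r=v$, and then $\rho=1$.

Call a finite family $(g_i)$ of step functions \emph{admissible} if
\[
\|(g_i[P])_i\|_r\le\ell(P)^\alpha\qquad\text{for all }P\in\cQ,
\]
and let
\[
V(K)=\sup\Big\{\Big\|\Big(\int_Kg_i^\rho\Big)_i\Big\|_v^\kappa:\ (g_i)\text{ admissible}\Big\}.
\]

\begin{theorem}\label{frost}
Let $\tau_1>0$, $p_2<\infty$ and assume \eqref{Q}. Then $V(K)\le\cC(K)\ls V(K)$ for all elementary sets $K$.
\end{theorem}

For $\rho=1$ and $v\ge1$ this is essentially Frostman's lemma, cf.\ \cite[Chapter~8]{Mat}. The link between Morrey conditions and Hausdorff content is well known, see for instance \cite{AX}. We need two lemmas. The first is a standard form of Frostman's lemma with a prescribed majorant.

\begin{lemma}\label{L1}
Let $K$ be an elementary set and $h$ a step function vanishing outside $K$, both of level $N$. Then there are a $\sigma$-Frostman function $g\le h$ and a set $F\subset K$, both of level $N$, with
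\[
H^\sigma(F)+h[K\setminus F]\le g[K].
\]
In particular, $H^\sigma(K)$ is the maximum of $g[K]$ over all $\sigma$-Frostman functions $g$.
\end{lemma}

\begin{proof}
Among the $\sigma$-Frostman functions $g\le h$ of level $N$ take one with the largest integral. Let $P_i$ be the maximal cubes of level at most $N$ with $g[P_i]=\ell(P_i)^\sigma$, and put $F=K\cap\bigcup_iP_i$. Then $H^\sigma(F)\le g[F]$. Moreover $g=h$ on $K\setminus F$, since otherwise $g$ could be increased. If $h$ is a large multiple of $\chi_K$, then $F=K$, so $H^\sigma(K)\le g[K]$. The converse inequality is obvious.
\end{proof}

The second lemma turns an estimate of weak type into a decomposition.

\begin{lemma}\label{L2}
Let $0<\theta<1$, and let $A,W$ be non-negative functions of elementary sets, $A$ monotone. Suppose that for every elementary set $G$ of level $N$ and every $\lambda>0$ there is a set $F\subset G$ of level $N$ with
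\begin{equation}\label{weak}
H^\sigma(F)\le\lambda,\qquad A(G\setminus F)^{1-\theta}\lambda^\theta\le c\,W(G).
\end{equation}
Then for every elementary set $K$ of level $N$ there are a finite family $\cP\subset\cQ$ and sets $G_Q\subset K\cap Q$ of level $N$, $Q\in\cP$, such that no point lies in more than two of the $G_Q$,
\[
[A,H^\sigma]_\theta(K)\le4c\sum_{Q\in\cP}W(G_Q),
\]
and
\begin{equation}\label{carl}
\sum_{Q\in\cP:\ G_Q\cap P\ne\emptyset}\min\{\ell(Q),\ell(P)\}^\sigma\le4\,\ell(P)^\sigma,\qquad P\in\cQ .
\end{equation}
\end{lemma}

\begin{proof}
Start $\cP$ with a cube $Q_0\supset K$ of level at most $N$. Given $Q\in\cP$, minimise $A((K\cap Q)\setminus F)$ over all $F\subset K\cap Q$ of level $N$ with $H^\sigma(F)\le\frac12\ell(Q)^\sigma$. The cubes of an optimal cover of a minimiser are added to $\cP$ as the \emph{successors} of $Q$. They are proper subcubes of $Q$ of level at most $N$, so the process stops.

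Let $K_Q$ be the part of $K\cap Q$ outside the successors of $Q$, and let $G_Q$ be the part of $K\cap Q$ outside the successors of these successors. The sets $K_Q$ partition $K$, and $H^\sigma((K\cap Q)\setminus G_Q)\le\frac14\ell(Q)^\sigma$. Apply \eqref{weak} to $G_Q$ with $\lambda=\frac14\ell(Q)^\sigma$ to get a set $F'$. The union of $F'$ and $(K\cap Q)\setminus G_Q$ competes in the minimisation, so $A(K_Q)\le A(G_Q\setminus F')$. Hence
\[
A(K_Q)^{1-\theta}H^\sigma(K_Q)^\theta\le A(G_Q\setminus F')^{1-\theta}(4\lambda)^\theta\le4c\,W(G_Q),
\]
and we sum over $Q$.

The members of $\cP$ which contain a given point form a chain, and the point lies in $G_Q$ only for the last two. For the same reason at most two cubes $Q\supsetneq P$ contribute to \eqref{carl}. The maximal members of $\cP$ inside $P$ are either $Q_0$ alone or successors of one and the same cube. By \eqref{pack} their $\ell(Q)^\sigma$ add up to at most $\ell(P)^\sigma$, and this sum is at least halved with each further generation. This proves \eqref{carl}.
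\end{proof}

\begin{proof}[Proof of Theorem~\ref{frost}]
\emph{Step 1.} Let $S(K)$ be the supremum of $\int_Kg^a$ over all $\alpha$-Frostman functions $g$. If $K$ is of level $N$, averaging shows that it is attained by a function of level $N$. We claim that
\begin{equation}\label{scalar}
S\le[H^d,H^\alpha]_a\ls S .
\end{equation}
For $a=1$ this is Lemma~\ref{L1}, so let $a<1$. H\"older's inequality gives $S(K)\le|K|^{1-a}H^\alpha(K)^a$. As $S$ is subadditive, the first inequality follows.

Given $G\neq\emptyset$ and $\lambda>0$, define $z$ by $z^{1-a}S(G)=\lambda$ and apply Lemma~\ref{L1} with $\sigma=\alpha$ and $h=z\chi_G$. Then
\[
H^\alpha(F)+z|G\setminus F|\le g[G]\le z^{1-a}\int_Gg^a\le\lambda,
\]
so $|G\setminus F|^{1-a}\lambda^a\le S(G)$. Thus Lemma~\ref{L2} applies with $A=H^d$, $W=S$ and the exponent $a$. Let $g_Q$ be extremal for $S(G_Q)$ and vanish outside $G_Q$. By \eqref{carl} the function $\frac14\max_Qg_Q$ is $\alpha$-Frostman. The bounded overlap now gives $\sum_QS(G_Q)\ls S(K)$, and \eqref{scalar} is proved.

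\emph{Step 2.} We show that $V\le\cC$. Note that $V$ is subadditive. Let $(g_i)$ be admissible. If $r\le w\le1$, Minkowski's inequality shows that the function $\|(g_i(\cdot))_i\|_w$ is $\alpha$-Frostman.

Let $v\ge1$ and $w=\rho v\ge r$. If $w\le1$, then
\[
\Big\|\Big(\int_Kg_i^\rho\Big)_i\Big\|_v\le\int_K\|(g_i)_i\|_w^\rho\le S(K)\le\cC(K).
\]
If $w>1$, the triangle inequality gives $\|(g_i[K])_i\|_w\le H^\alpha(K)$. Hence $V(K)\le|K|^{1-\rho}H^\alpha(K)^\rho$ by H\"older's inequality, and subadditivity yields $V\le\cC$.

Let $v<1$. Since $r<1$, we have $\sum_ig_i[K]^r\le H^\beta(K)$. Since $r\le a\le1$, we have $\sum_i\int_Kg_i^a\le S(K)$. By \eqref{theta} and two applications of H\"older's inequality,
\[
\sum_i\Big(\int_Kg_i^\rho\Big)^v\le\sum_i\Big(\int_Kg_i^a\Big)^{1-\theta}g_i[K]^{r\theta}\le S(K)^{1-\theta}H^\beta(K)^\theta .
\]
Subadditivity and \eqref{scalar} give $V\le\cC$ again.

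\emph{Step 3.} We turn to $\cC\ls V$. For $v\ge1$ we have $V\ge S$, and \eqref{scalar} applies. Let $\theta=1$, and let $K$ be of level $N$. Take a $\beta$-Frostman function $g$ with $g[K]=H^\beta(K)$. The functions $g[L]^{1/r}|L|^{-1}\chi_L$, where $L\in\cQ_N$ and $L\subset K$, form an admissible family. Since $\rho=1$ and $v=r$, it shows that $V(K)\ge H^\beta(K)$. From now on $0<\theta<1$.

\emph{Step 4.} Let $z>0$, and let $g$ be an $\alpha$-Frostman function, vanishing outside an elementary set $G$, such that $zg^a$ is $\beta$-Frostman. We prove that
\begin{equation}\label{claim}
z^\theta\int g^a\le c_0V(G).
\end{equation}
It suffices to consider dyadic cubes $P$ inside a fixed cube containing $G$.

\emph{Substep 4.1.} Let $a<1$ and define $\Lambda$ by $\Lambda^{1-a}=3$. Rounding down, we may assume that the non-zero values of $g$ are integer powers of $\Lambda$. Put $g^{(i)}=g\chi_{\{g=\Lambda^i\}}$. Remove from $\{g=\Lambda^i\}$ all cubes $P$ with
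\[
g^{(i)}[P]<\sum_{l<i}g^{(l)}[P],
\]
and call the remainder $K_i$. This set is elementary, since no cube on which $g\equiv\Lambda^i$ satisfies the inequality. Summing over the maximal removed cubes, we see that the removed part of $\int g^a$ is at most
\[
\sum_i\Lambda^{i(a-1)}\sum_{l<i}g^{(l)}[G]\le\sum_l\Lambda^{l(a-1)}g^{(l)}[G]\sum_{n\ge1}3^{-n}=\frac12\int g^a .
\]
For fixed $P$, the partial sum $\sum_{l\le i}g^{(l)}[P]$ at least doubles at each $i$ with $K_i\cap P\neq\emptyset$. Therefore
\begin{equation}\label{prune}
\sum_i\int_{K_i}g^a\ge\frac12\int g^a,\qquad\sum_ig[K_i\cap P]^r\ls g[P]^r\le\ell(P)^\beta .
\end{equation}
If $a=1$, then $\rho=1$ by \eqref{ident}. In this case we use only $K_0=\{g>0\}$ and put $\Lambda=1$; then \eqref{prune} is trivial.

\emph{Substep 4.2.} Define $m_i$ by $m_i^{r-1}=z\Lambda^{i(a-1)}$, so that $zg^a=m_i^{r-1}g$ on $K_i$. List the cubes of some very high level in $K_i$ in such a way that those inside any dyadic cube are consecutive. Cut the list into consecutive blocks with unions $G_{i,k}$, such that $g[G_{i,k}]\le2m_i$ for all blocks and $g[G_{i,k}]\ge m_i$ for all but the last.

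With at most three exceptions, the blocks of $K_i$ meeting a cube $P$ lie inside $P$ and have mass at least $m_i$. Hence
\[
\sum_kg[G_{i,k}\cap P]^r\le m_i^{r-1}g[K_i\cap P]+3g[K_i\cap P]^r .
\]
The first terms on the right add up to at most $z\int_Pg^a\le\ell(P)^\beta$, and the second terms are controlled by \eqref{prune}. So a fixed multiple of $(g\chi_{G_{i,k}})_{i,k}$ is admissible. By $v-1=\theta(r-1)$ and \eqref{ident},
\[
\sum_k\Big(\int_{G_{i,k}}g^\rho\Big)^v\ge\Lambda^{i(\rho-1)v}(2m_i)^{v-1}g[K_i]\ge\frac12z^\theta\int_{K_i}g^a .
\]
Summation over $i$ gives \eqref{claim}.

\emph{Step 5.} Let $G\ne\emptyset$ be of level $N$ and $\lambda>0$. Define $z$ by $c_0z^{1-\theta}V(G)=\lambda/2$. Let $X$ be the compact convex set of $\alpha$-Frostman functions of level $N$ vanishing outside $G$. For $g\in X$ apply Lemma~\ref{L1} with $\sigma=\beta$ and $h=zg^a$. The resulting Frostman function has the form $z\tilde g^a$ with $\tilde g\le g$, so \eqref{claim} applies to $\tilde g$. We obtain a set $F\subset G$ of level $N$ with
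\[
\Phi(g,F):=H^\beta(F)+z\int_{G\setminus F}g^a\le\frac\lambda2 .
\]
We make $F$ independent of $g$ by a convexity argument in the spirit of Nikishin--Maurey factorisation. The function $\Phi$ is continuous and concave in $g$, and there are only finitely many sets $F$. The minimax theorem \cite{Fan} therefore yields weights $\pi_F\ge0$ with sum $1$ such that $\sum_F\pi_F\Phi(g,F)\le\lambda/2$ for all $g\in X$.

Put $F_0=\{\sum_F\pi_F\chi_F\ge\frac12\}$. Every $\beta$-Frostman function $w$ satisfies $w[F_0]\le2\sum_F\pi_FH^\beta(F)\le\lambda$, so $H^\beta(F_0)\le\lambda$. Likewise $\chi_{G\setminus F_0}\le2\sum_F\pi_F\chi_{G\setminus F}$ gives $zS(G\setminus F_0)\le\lambda$. Consequently
\[
S(G\setminus F_0)^{1-\theta}\lambda^\theta\le\lambda z^{\theta-1}=2c_0V(G).
\]
Lemma~\ref{L2} and \eqref{scalar} now give $\cC(K)\ls[S,H^\beta]_\theta(K)\ls\sum_QV(G_Q)$. For each $Q$ take an almost extremal admissible family vanishing outside $G_Q$. By \eqref{carl} with $\sigma=\beta$, the union of these families is admissible after division by $4^{1/r}$. Hence $\sum_QV(G_Q)\ls V(K)$.
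\end{proof}

\section{Cutting off wavelets}\label{cutoff}

If a set has small content near a wavelet, we want to reproduce the wavelet on that set by few atoms. Cut-off functions adapted to a cover by cubes of different sizes go back to Harvey and Polking \cite{HP}. Here we must also restore the moment conditions without changing the values on the set.

\begin{lemma}\label{cut}
Let $0<\sigma\le d$ and $\eta>0$. There is a constant $C$ with the following property. Let $K$ be a finite union of dyadic cubes and $h_Q=H^\sigma(K\cap Q)/\ell(Q)^\sigma$. Then for $j,n\ge0$ and $Q\in\cQ_j$ there are families $\cR_n(Q)\subset\cQ_{j+n}$ of subcubes of $Q$ with
\begin{equation}\label{count}
\#\cR_n(Q)\le Ch_Q2^{n\sigma},\qquad\#\{R\in\cR_n(Q):R\subset P\}\le C\big(2^{j+n}\ell(P)\big)^\sigma
\end{equation}
for all $P\in\cQ$, such that each $\psi=\psi_{i,Q'}$, $Q'\in\cQ_j$, agrees almost everywhere on $K$ with an $L_1$-convergent series
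\[
C\sum_{n\ge0}2^{n\eta}\sum_{Q\in\cQ_j,\ Q\subset(Q')^*}\ \sum_{R\in\cR_n(Q)}u_R ,
\]
where the $u_R$ are $R$-atoms depending on $\psi$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $R$ be a cube and $0\le\omega\le\chi_R$ with $\int\omega\ge|R|/4$. For polynomials $\pi$ of degree at most $M$ we have $\int|\pi|^2\omega\ge c|R|\sup_R|\pi|^2$, with $c=c(d,M)>0$. This follows by scaling and compactness, using the weak$^*$ topology for $\omega$. Hence for every bounded function $w$ supported in $3R$ there is such a polynomial with
\begin{equation}\label{mom}
\int x^\nu(w-\pi\omega)=0\quad\text{for }|\nu|\le M,\qquad\sup_R|\pi|\le C(d,M)\sup|w| .
\end{equation}

A number $\ve_0>0$ will be fixed below. If $h_Q\ge\ve_0$, put $\cR_0(Q)=\{Q\}$ and $\cR_n(Q)=\emptyset$ for $n\ge1$. If $(Q')^*$ contains such a cube $Q\in\cQ_j$, then $\psi$ is itself a bounded multiple of a $Q$-atom. It remains to define $\cR_n(Q)$ when $h_Q<\ve_0$, and to represent $\psi$ when all cubes of level $j$ in $(Q')^*$ are of this kind.

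\emph{Step 2.} Let $\sigma=d$ and $\ve_0=2^{-d-1}$. Consider the maximal dyadic cubes $T\subset Q$ with $|K\cap T|\ge\ve_0|T|$. They cover $K\cap Q$, satisfy $|K\cap T|\le|T|/2$, and have total measure at most $h_Q|Q|/\ve_0$. Let $\cR_n(Q)$ consist of all cubes of level $j+n$ contained in one of them. Then \eqref{count} holds.

By \eqref{mom} there are uniformly bounded functions $w_T=\psi\chi_{K\cap T}-\pi_T\chi_{T\setminus K}$ with vanishing moments up to order $M$. Their sum equals $\psi$ on $K$. Take $\phi\in C_0^\infty(B(0,\frac12))$ with integral $1$ and vanishing moments of orders $1,\dots,M$, and put $\phi_l=2^{ld}\phi(2^l\cdot)$. Then
\[
w_T=\phi_{j_T}*w_T+\sum_{l>j_T}\ \sum_{R\in\cQ_l,\,R\subset T}(\phi_l-\phi_{l-1})*(w_T\chi_R)
\]
in $L_1$. The terms are bounded multiples of $T$-atoms and $R$-atoms, respectively.

\emph{Step 3.} Let $\sigma<d$. Let $\Lambda=2^L$ be large, in particular $\Lambda^{d-\sigma}\ge2$, and put $\ve_0=\Lambda^{-\sigma}$. In this step parents and children refer to the tree of cubes of levels $j,j+L,j+2L,\dots$. Cover $K\cap Q$ by subcubes $T$ of $Q$ from this tree with $\sum\ell(T)^\sigma$ minimal, and call them \emph{selected}. They are disjoint and finite in number. Moreover
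\[
\sum_T\ell(T)^\sigma\le\Lambda^\sigma h_Q\ell(Q)^\sigma<\ell(Q)^\sigma,
\]
so $Q$ is not selected. By minimality \eqref{pack} holds for the cubes $P$ of the tree, and hence for all $P\in\cQ$ up to the factor $\Lambda^\sigma$. Let $\cR_n(Q)$ consist of those parents of selected cubes which have level $j+n$. Then \eqref{count} follows.

Such a parent $R$ has at most $\Lambda^\sigma\le\Lambda^d/2$ selected children. Place a rescaled copy of a fixed smooth bump inside each of its other children, so that their sum $\omega_R$ satisfies $0\le\omega_R\le\chi_R$ and $\int\omega_R\ge|R|/4$. The function $\omega_R$ vanishes on all selected cubes of level at most $j_R+L$.

We now use the selected cubes of all $Q\in\cQ_j$ with $Q\subset(Q')^*$. Starting from $w_0=\psi$, we construct functions $w_k$ which vanish outside $(Q')^*$ and on all selected cubes of level at most $j+kL$, and which satisfy
\begin{equation}\label{ind}
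|D^\nu w_k|\le C_1^{k+1}2^{(j+kL)|\nu|},\qquad|\nu|\le M,
\end{equation}
with $C_1$ independent of $L$.

Given $w_k$, put $l=j+(k+1)L$ and take a standard smooth partition of unity $(\zeta_U)_{U\in\cQ_l}$ with $\zeta_U$ supported in $2U$. Assign each $U$ whose closure meets the closure of a selected cube of level $l$ to the parent $R$ of one such cube. Let $Z_R$ be the sum of the $\zeta_U$ assigned to $R$. Then $Z_R$ is supported in $3R$, and $\sum_RZ_R=1$ on the selected cubes of level $l$. By \eqref{mom} choose $\pi_R$ so that $\tilde u_R=w_kZ_R-\pi_R\omega_R$ has vanishing moments up to order $M$, and put
\[
w_{k+1}=w_k-\sum_R\tilde u_R=w_k\Big(1-\sum_RZ_R\Big)+\sum_R\pi_R\omega_R .
\]
This function vanishes where required. The derivatives of order $\nu$ of $\sum_RZ_R$, $Z_R$ and $\omega_R$ are $\ls2^{l|\nu|}$. Those of $\pi_R$ on $R$ are $\ls\ell(R)^{-|\nu|}\sup|w_k|$. None of these constants depends on $L$, and the $\omega_R$ have disjoint supports. So \eqref{ind} holds for $k+1$.

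After finitely many steps $w_k$ vanishes on $K$, that is, $\psi=\sum\tilde u_R$ on $K$. Fix $L$ so large that also $C_1\le\Lambda^\eta$. For $R$ of level $j+n$, $n=kL$, the function $\tilde u_R$ is an $R$-atom times a factor $\ls\Lambda^MC_1^k\le\Lambda^M2^{n\eta}$.
\end{proof}

\section{Limiting embeddings}\label{lim}

From now on
\[
\sigma=\alpha\quad\text{if }p_1\le p_2,\qquad\sigma=d\quad\text{if }p_1>p_2 .
\]
We use $\sigma$ only when $\delta\le\delta_0$. Then $\sigma>0$ and $\sigma\ge\delta_0\ge\alpha$, and $\tau_1=0$ is possible only for $p_1>p_2$.

Call $\Omega$ \emph{massive} if there are $D,\ve>0$ such that every point of $\Omega$ lies within distance $D$ of a unit cube $U$ with $H^\sigma(\Omega\cap U)>\ve$. Since $H^\sigma(K)\ge|K|$ for $K\subset U$, it suffices that $\inf_{x\in\Omega}|\Omega\cap B(x,D)|>0$ for one radius $D$.

\begin{theorem}\label{main}
Assume \eqref{standing}, and let $\Omega\subset\rn$ be any non-empty open set.
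\begin{itemize}
\item[\upshape(i)] If $p_2<\infty$ and $\delta>\delta_0$, then $\id_\tau$ is continuous for all $q_1,q_2$.
\item[\upshape(ii)] If $p_2=\infty$, then $\id_\tau$ is continuous if, and only if, $q_2=\infty$.
\item[\upshape(iii)] Let $p_2<\infty$ and $\delta\le\delta_0$. If $\id_\tau$ is continuous, then
\[
q_1\le\min\Big\{1,\frac{p_1}{p_2}\Big\}q_2\qquad\text{and}\qquad\sup_{P\in\cQ,\ |P|\ge1}\frac{\cC(\Omega\cap P)}{|P|^{\tau_2\min\{p_2,q_2\}}}<\infty .
\]
Conversely, these two conditions imply the continuity of $\id_\tau$ if
\[
\Omega\text{ is massive}\qquad\text{or}\qquad s_2<\frac{d-\sigma}{p_2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) and the sufficiency in (ii) follow from known embeddings on $\rn$, cf.\ \cite{ysy,YHSY,ghs}, and are included for completeness. Part (ii) shows that the sufficient condition $p_1\tau_1<p_2\tau_2$ in \cite[Theorem~4.9]{ghs} must not be applied to $p_2=\infty$ with the convention $p_2\tau_2=1$ adopted there.
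\end{remark}

We prepare the proof. For a sequence $t$ and $Q\in\cQ_j$ put $y_Q=2^{j(s_1-(d-\alpha)/p_1)}|t_Q|$. For finite $p_1$ and $p_2$, respectively, we define, using \eqref{limit},
\begin{align*}
\mu_Q&=2^{j(s_1p_1-d)}|t_Q|^{p_1}=\ell(Q)^\alpha y_Q^{p_1},\\
e_Q&=2^{j(s_2p_2-d)}|t_Q|^{p_2}=\ell(Q)^{\max\{\delta,\delta_0\}}y_Q^{p_2}.
\end{align*}
Let $\mu_j(P)$ and $e_j(P)$ be the sums of these numbers over all $Q\in\cQ_j$ with $Q\subset P$. Then
\[
\|t\mid b_1\|^{p_1}=\sup_P\frac{\|(\mu_j(P))_j\|_r}{\ell(P)^\alpha},\qquad\|t\mid b_2\|^{p_2}=\sup_P\frac{\|(e_j(P))_j\|_v}{\ell(P)^\delta}.
\]
If $\|t\mid b_1\|\le1$, then $y_Q\le1$. Using this for $\rho=1$ and H\"older's inequality for $\rho<1$, we get
\begin{equation}\label{basic}
e_j(P)\le2^{-j(\delta-\delta_0)_+}|P|^{1-\rho}\mu_j(P)^\rho\le2^{-j(\delta-\delta_0)_+}\ell(P)^{\delta_0}.
\end{equation}
For $p_1=\infty$ the factor $\mu_j(P)^\rho$ is read as the maximum of the corresponding $y_Q^{p_2}$.

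\begin{lemma}\label{key}
Let $p_2<\infty$, $\delta\le\delta_0$, $\|t\mid b_1\|\le1$, and assume \eqref{Q}.
\begin{itemize}
\item[\upshape(i)] If $\ell(P)\le1$, then $\|(e_j(P))_j\|_v\le\ell(P)^\delta$.
\item[\upshape(ii)] Let $K$ be elementary and $0<\ve\le1$. If $P_1,\dots,P_k\in\cQ$ are disjoint and $H^\sigma(K\cap P_i)\ge\ve\,\ell(P_i)^\sigma$ for all $i$, then
\[
\Big\|\Big(\sum_ie_j(P_i)\Big)_j\Big\|_v\le\ve^{-1}\cC(K)^{1/\kappa}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{basic} and \eqref{Q} we have $\|(e_j(P))_j\|_v\le\ell(P)^{\delta_0}$, which gives (i).

If $\tau_1=0$, then $\sigma=d$. H\"older's inequality on $\bigcup_iP_i$ and $q_1\le q_2$ bound the left-hand side of (ii) by $|\bigcup_iP_i|^{1-\rho}\le(|K|/\ve)^{1-\rho}$, as required.

Let $\tau_1>0$. Take $\sigma$-Frostman functions $w_i$ vanishing outside $K\cap P_i$, with integral $H^\sigma(K\cap P_i)$. For $\sigma=d$ these are $w_i=\chi_{K\cap P_i}$. Put
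\[
g_j=\sum_i\mu_j(P_i)\,\ell(P_i)^{-\sigma}w_i .
\]
If $P\subset P_i$, then $\|(g_j[P])_j\|_r\le\ell(P_i)^{\alpha-\sigma}\ell(P)^\sigma\le\ell(P)^\alpha$. If $P$ lies in no $P_i$, then $g_j[P]\le\mu_j(P)$. So every finite subfamily of $(g_j)$ is admissible. Since $\rho=1$ or $\sigma=d$, we have
\[
\int_Kg_j^\rho\ge\ve\sum_i|P_i|^{1-\rho}\mu_j(P_i)^\rho\ge\ve\sum_ie_j(P_i).
\]
Theorem~\ref{frost} now gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1.} Part (i) follows from Proposition~\ref{wav} by summing \eqref{basic} over $j\ge\max\{j_P,0\}$. If $p_2=\infty$, then $\tau_2=0<\tau_1$ and $2^{j_Qs_2}|t_Q|=y_Q\le\|t\mid b_1\|$. This gives the sufficiency in (ii).

\emph{Step 2.} We prove the necessity in (ii) and (iii). Let $\id_\tau$ be continuous, and let $K\subset P$ be a non-empty elementary set with $\overline K\subset\Omega$. For large $N$, the support of $\psi_{1,Q}$ lies in $\Omega$ whenever $Q\subset K$ and $j_Q\ge N$. Let $t$ be a finite sequence carried by such cubes. Every extension of $(\sum t_Q\psi_{1,Q})|_\Omega$ has the coefficients $t_Q$ at these cubes. By Proposition~\ref{wav},
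\begin{equation}\label{test}
\|t\mid b_2\|\ls\|t\mid b_1\|,
\end{equation}
with a constant independent of $K$ and $N$.

\emph{Substep 2.1.} Let $\tau_1=0$, so that $p_1>p_2$ and $s_1=s_2$. For a finite sequence $c=(c_j)_{j\ge N}$ put $t_Q=2^{-j_Qs_1}c_{j_Q}$, $Q\subset K$. Then \eqref{test} gives
\[
|P|^{-\tau_2}|K|^{1/p_2}\|c\|_{q_2}\ls|K|^{1/p_1}\|c\|_{q_1}.
\]
This implies \eqref{Q} and \eqref{G}.

\emph{Substep 2.2.} Let $\tau_1>0$, and let $(g_i)_{i=1}^n$ be an admissible family of non-zero functions vanishing outside $K$. We may assume that they are of level $N$. We construct $t$ and levels $N=j_0<j_1<\dots<j_n$ such that
\begin{equation}\label{real}
\|t\mid b_1\|\ls1,\qquad\text{and, if }p_2<\infty,\qquad e_{j_i}(P)\ge\frac12\int g_i^\rho .
\end{equation}

If $p_1\ge p_2$, take $j_i=N+i$ and determine $t_Q$ by $\mu_Q=g_i[Q]$ for $Q\in\cQ_{j_i}$. Then $\|t\mid b_1\|\le1$ and $e_Q=\int_Qg_i^\rho$.

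If $p_1<p_2$, we use evenly distributed cubes as in \cite{hs12,ghs}, but let their density depend on the level and the position. In each $L\in\cQ_{j_{i-1}}$ choose $k_L=\lfloor2^{j_i\alpha}g_i[L]\rfloor$ cubes of level $j_i$. This is possible because $k_L\le2^{(j_i-j_{i-1})d}$. We split this number repeatedly and as evenly as possible among the dyadic children. Then a cube $P'\subset L$ of level at most $j_i$ contains at most $\lceil k_L|P'|/|L|\rceil$ chosen cubes. Put $y_Q=1$ for the chosen cubes and $y_Q=0$ for all others.

For $P'\in\cQ$ we then have
\[
\mu_{j_i}(P')\le\begin{cases}g_i[P'],&j_{P'}\le j_{i-1},\\ g_i[P']+\ell(P')^\alpha,&j_{i-1}<j_{P'}\le j_i,\\ 0,&j_{P'}>j_i.\end{cases}
\]
The middle case occurs for at most one $i$, so $\|t\mid b_1\|\ls1$. Since $\alpha>0$, we can choose the $j_i$ successively so large that $\mu_{j_i}(P)\ge\frac12\int g_i$. For $p_2<\infty$ we have $\rho=1$ and $e_Q=\mu_Q$, so \eqref{real} holds.

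\emph{Substep 2.3.} If $p_2=\infty$, the sequence just constructed has $\|t\mid b_2\|\ge n^{1/q_2}$. As $n$ is arbitrary, $q_2=\infty$.

If $p_2<\infty$, then \eqref{test} and \eqref{real} give
\[
\Big\|\Big(\int g_i^\rho\Big)_i\Big\|_v\ls\ell(P)^\delta .
\]
Take first $g_i=c_ig$ with a fixed non-zero $\alpha$-Frostman function $g$ and $\|c\|_r\le1$. We obtain $\ell_r\hookrightarrow\ell_{\rho v}$, which is \eqref{Q}. Theorem~\ref{frost} is now applicable and yields $\cC(K)\ls V(K)\ls\ell(P)^{\kappa\delta}$. This is \eqref{G}.

\emph{Step 3.} Assume \eqref{Q} and \eqref{G}, and let $\Omega$ be massive. Given $f\in B_1(\rn)$, omit from its wavelet expansion all terms whose supports miss $\Omega$. This does not change $f|_\Omega$. So it suffices to prove $\|t\mid b_2\|\ls\|t\mid b_1\|$ for the remaining sequence $t$.

This sequence is carried by subcubes of unit cubes $U$ for which $H^\sigma(\Omega\cap(U+m))>\ve$ with some $m$ from a fixed finite subset of $\zn$. We split $t$ according to $m$ and translate the pieces. Thus we may assume that $m=0$ and $\|t\mid b_1\|\le1$.

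Cubes with $\ell(P)\le1$ are covered by Lemma~\ref{key}(i). If $\ell(P)>1$, choose an elementary set $K\subset P$ with $\overline K\subset\Omega$ and $H^\sigma(K\cap U)>\ve$ for all these $U\subset P$. Lemma~\ref{key}(ii) and \eqref{G} give $\|(e_j(P))_j\|_v\ls\ell(P)^\delta$.

\emph{Step 4.} Assume \eqref{Q} and \eqref{G}, let $\Omega$ be arbitrary, and let $s_2p_2<d-\sigma$. Choose $\eta>0$ with
\[
\xi:=d-\sigma-s_2p_2-\eta(p_2+\sigma)>0 .
\]
Let $f$ be a finite wavelet sum, normalised so that $t=t(f)^*$ satisfies $\|t\mid b_1\|\le1$. Let $K$ be a finite union of dyadic cubes with $\overline K\subset\Omega$, and let $h_Q$ be as in Lemma~\ref{cut}. We first show that
\begin{equation}\label{weighted}
\Big\|\Big(\sum_{Q\in\cQ_j,\,Q\subset P}h_Q^{1+\eta}e_Q\Big)_j\Big\|_v\ls\ell(P)^\delta,\qquad P\in\cQ .
\end{equation}
For $\ell(P)\le1$ this follows from $h_Q\le1$ and Lemma~\ref{key}(i). For $\ell(P)>1$ and $m\in\mathbb N$, apply Lemma~\ref{key}(ii) to $K\cap P$ and to the maximal cubes $Q\subset P$ with $t_Q\ne0$ and $h_Q\ge2^{-m}$. By \eqref{G}, the cubes with $2^{-m}<h_Q\le2^{-m+1}$ contribute $\ls2^{-m\eta}\ell(P)^\delta$. Summing the $\kappa$-th powers over $m$ proves \eqref{weighted}.

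Replace each wavelet in $f$ by its series from Lemma~\ref{cut}. We obtain a function $g=\sum_ng_n$ with $g=f$ almost everywhere on $K$. Here $g_n$ is a sum of atoms whose coefficients are bounded by a constant times
\[
t^{(n)}_R=2^{n\eta}t_Q\quad\text{for }R\in\cR_n(Q),\qquad t^{(n)}_R=0\quad\text{otherwise}.
\]
The sums $e^{(n)}$ belonging to $t^{(n)}$ are
\[
e^{(n)}_{j+n}(P)=2^{n(s_2p_2-d+\eta p_2)}\sum_{Q\in\cQ_j}e_Q\,\#\{R\in\cR_n(Q):R\subset P\},\qquad j\ge0 .
\]

If $j\ge j_P$, only cubes $Q\subset P$ occur. A non-negative integer does not exceed its $(1+\eta)$-th power, so \eqref{count} gives $\#\cR_n(Q)\ls(h_Q2^{n\sigma})^{1+\eta}$. Thus \eqref{weighted} applies to these $j$.

If $j<j_P$, only the at most $n$ values $j\ge j_P-n$ occur, each with a single cube $Q\supset P$. By Lemma~\ref{key}(i), \eqref{count} and $\delta\le\sigma$, the sum over $Q$ is then
\[
\ls\ell(Q)^\delta\big(2^n\ell(P)/\ell(Q)\big)^\sigma\le2^{n\sigma}\ell(P)^\delta .
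\]

Altogether $\|t^{(n)}\mid b_2\|^{p_2}\ls(1+n)^{1/v}2^{-n\xi}$. Proposition~\ref{wav}(ii) and summation over $n$ give $\|g\mid B_2(\rn)\|\ls1$, with a constant independent of $f$ and $K$.

Finally, let $f\in B_1(\rn)$ be arbitrary. Apply this construction to finite partial sums $f_k\to f$ of its wavelet expansion, and to sets $K_k$ which eventually contain every compact subset of $\Omega$. By the Fatou property, a subsequence of the resulting functions converges in $\mathcal S'(\rn)$ to some $g$ with $\|g\mid B_2(\rn)\|\ls\|f\mid B_1(\rn)\|$. Since $g|_\Omega=f|_\Omega$, the theorem is proved.
\end{proof}

A bounded open set is massive and satisfies \eqref{G}. So we can answer the question left open in \cite[Remark~4.10]{ghs}.

\begin{corollary}
Assume \eqref{standing}, $p_2<\infty$ and $\delta\le\delta_0$. On every non-empty bounded open set, $\id_\tau$ is continuous if, and only if, $q_1\le\min\{1,p_1/p_2\}\,q_2$.
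\end{corollary}

On cylinders the criterion becomes an inequality between the parameters.

\begin{corollary}
Assume \eqref{standing}, $\tau_1>0$, $p_2<\infty$ and $\delta\le\delta_0$. Let $\Omega=\mathbb R^n\times\omega$, where $1\le n\le d$ and $\omega\subset\mathbb R^{d-n}$ is non-empty, bounded and open. Then $\id_\tau$ is continuous if, and only if, \eqref{Q} holds and
\[
(1-\theta)\big((1-a)n+a\min\{\alpha,n\}\big)+\theta\min\{\beta,n\}\le d\tau_2\min\{p_2,q_2\}.
\]
\end{corollary}

\begin{proof}
The set $\Omega$ is massive. Denote the left-hand side by $n_*$, and let $\ell=\ell(P)\ge1$ and $0<\lambda\le d$. For $K\subset\Omega\cap P$ we have $H^\lambda(K)\ls\ell^{\min\{\lambda,n\}}$, hence $\cC(K)\ls\ell^{n_*}$.

Conversely, let $K=[0,\ell)^n\times Q'$ with a fixed small dyadic cube $Q'$ whose closure lies in $\omega$. The function $\ell^{\min\{\lambda,n\}-n}\chi_K$ is $\lambda$-Frostman. So $H^\lambda(F)\ge\ell^{\min\{\lambda,n\}-n}|F|$ for all elementary $F\subset K$, and therefore $\cC(K)\ge\ell^{n_*-n}|K|\sim\ell^{n_*}$.
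\end{proof}

\begin{remark}
Let $0\le\tau_2<\tau_1\le1/p$. On bounded domains one always has $B^{s,\tau_1}_{p,q}(\Omega)\hookrightarrow B^{s,\tau_2}_{p,q}(\Omega)$, cf.\ \cite{ghs}. On $\mathbb R^n\times\omega$ this holds if, and only if, $n\le d\tau_2\min\{p,q\}$. The answer thus depends on $q$, although both spaces have the same fine index.
\end{remark}

We conclude with thin sets above the smoothness threshold. If $\delta=\delta_0$, then \eqref{G} holds for $\rn$, since $\cC(P)\le\ell(P)^{\kappa\delta_0}$. In that case \eqref{Q} alone characterises the embedding on every open set. So only $\delta<\delta_0$ is of interest.

\begin{proposition}\label{sharp}
Assume \eqref{standing}, $p_2<\infty$, $\delta<\delta_0$ and \eqref{Q}.
\begin{itemize}
\item[\upshape(i)] Let $s_2>(d-\sigma)/p_2$, and exclude the case $p_1\le p_2$, $q_1/p_1=q_2/p_2<1$. Then there is an open set which satisfies \eqref{G} and on which $\id_\tau$ is not continuous.
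\item[\upshape(ii)] Let $s_2>d/p_2$ and $q_2\ge p_2$. Let $\Omega$ be any non-empty open set, and let $\widetilde\Omega$ be the interior of the union of all unit cubes meeting $\Omega$. Then $\id_\tau$ is continuous on $\Omega$ if, and only if, $\widetilde\Omega$ satisfies \eqref{G}.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $\cC_0=[H^d,H^\alpha]_\rho$ if $\tau_1>0$, and $\cC_0(K)=|K|^{1-\rho}$ if $\tau_1=0$. Let $\sigma'\ge0$ with $s_2p_2>d-\sigma'$. Let $E\subset P$ be a non-empty union of unit cubes $U$, and suppose that each $\Omega\cap U$ carries a probability measure $m_U$ with $m_U(Q)\ls\ell(Q)^{\sigma'}$ for all $Q\in\cQ$. We show that the continuity of $\id_\tau$ implies
\begin{equation}\label{coarse}
\cC_0(E)\ls\ell(P)^\delta .
\end{equation}

There is a non-negative sequence $c$, carried by these unit cubes, with $\|c\mid b_1\|\le1$ and $\cC_0(E)\ls\sum_Uc_U^{p_2}$. For $\tau_1=0$ take $c_U=|E|^{-1/p_1}$. For $\tau_1>0$ and $\rho<1$, let the numbers $c_U^{p_1}$ be the values of an extremal function of level $0$ in \eqref{scalar}, with $a=\rho$. For $\rho=1$, let $c$ be the indicator of a maximal family of unit cubes in $E$ which has at most $\ell(R)^\alpha$ members in each $R\in\cQ$. Every $U\subset E$ then lies in a cube $R$ containing at least $\ell(R)^\alpha/2$ members, so $H^\alpha(E)\le2\sum_Uc_U$.

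Put $f=\sum_Uc_U\zeta_U$, where the $\zeta_U\ge\chi_U$ are translates of a fixed test function supported in $3U$. Then $\|f\mid B_1(\rn)\|\ls1$, so $f|_\Omega$ has an extension $g$ with $\|g\mid B_2(\rn)\|\ls1$. Let $g_j$ be the part of level $j$ in the wavelet expansion of $g$, and let $m=\sum_Um_U$. Then
\[
\int|g_j|^{p_2}\,dm\ls2^{-j\sigma'}\sum_{Q\in\cQ_j,\,Q\subset P^*}t_Q(g)^{p_2}\ls2^{j(d-\sigma'-s_2p_2)}\ell(P)^\delta .
\]
The partial sums of $\sum_jg_j$ are the multiresolution projections of $g$. These are local, so they converge to $f$ at every point of $\Omega$. Hence $\sum_Uc_U^{p_2}\le\int f^{p_2}\,dm\ls\ell(P)^\delta$, which proves \eqref{coarse}.

\emph{Step 2.} In (ii) we have $\cC=\cC_0$. Step 1 with $\sigma'=0$ and Dirac measures gives the necessity. The sufficiency follows from Theorem~\ref{main}, because $\widetilde\Omega$ is massive and contains $\Omega$.

\emph{Step 3.} In (i) choose $0<\sigma'<\sigma$ with $s_2p_2>d-\sigma'$. Let $\Gamma\subset(0,1)^d$ be a self-similar Cantor set of dimension $\sigma'$, equipped with its natural measure. It has open neighbourhoods of arbitrarily small $H^\sigma$-content.

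Since the case $\theta=1$ is excluded, there is $\ve>0$ with $\cC(K)\le H^\sigma(K)^\ve$ for all elementary subsets $K$ of a unit cube. So we can choose open sets $\Gamma\subset W_k\subset(0,1)^d$ such that $\Omega=\bigcup_{k\in\zn}(k+W_k)$ satisfies $\sum_k\cC(\Omega\cap Q_{0,k})\le1$. By subadditivity \eqref{G} holds.

If $\id_\tau$ were continuous, \eqref{coarse} would hold with $E=P$ for all large $P$. But $\cC_0(P)\ge\ell(P)^{\delta_0}$; for $\tau_1>0$ this is shown by the Frostman function $\ell(P)^{\alpha-d}\chi_P$. This contradicts $\delta<\delta_0$.
\end{proof}

\begin{remark}\label{open}
Let $\delta<\delta_0$ and $s_2\ge(d-\sigma)/p_2$, and suppose that $\Omega$ is not massive. Under \eqref{Q}, condition \eqref{G} for $\Omega$ is still necessary, and condition \eqref{G} for $\widetilde\Omega$ is sufficient. Outside the range of Proposition~\ref{sharp}(ii) we do not have an exact criterion for such sets. In particular, we do not decide whether Theorem~\ref{main}(iii) extends to $s_2=(d-\sigma)/p_2$.
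\end{remark}

\end{document}
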